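\documentclass[12pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\barFDP}{\overline{\mathrm{FDP}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}

\title{False discovery rate control implies simultaneous false discovery proportion bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that control of the false discovery rate (FDR) and simultaneous control of the false discovery proportion (FDP) are asymptotically equivalent for knockoff statistics. We work in the model where the null signs are independent coin flips and the non-null signs are unrestricted. For any non-randomized procedure with FDR at most $q$ in this model, the probability of making at least $r$ discoveries with an FDP above $(1+\varepsilon)q$ is at most $\exp(-r^{c\varepsilon})$ for large $r$, uniformly in the number of variables. Above $2q$ this probability is exponentially small in $r$. Consequently, closed testing certifies the output of every such procedure at level $q(1+O(\log\log r/\log r))$. This rate, the form of the tail and the factor $2$ are optimal. For arbitrary independent null statistics, FDR control alone gives a bound of the Katsevich--Ramdas type, and we find its optimal slope. We also treat monotone procedures whose FDR guarantee needs independence between null and non-null signs.
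\end{abstract}

\section{Introduction}

\subsection{FDR control and simultaneous inference}

Let $\mN\subseteq[p]=\{1,\dots,p\}$ index the true null hypotheses, and write
\[
\FDP(S)=\frac{|S\cap\mN|}{\max\{1,|S|\}},\qquad S\subseteq[p].
\]
There are two main frameworks for controlling this quantity. An FDR procedure \citep{bh} returns one set $R$ with $\E[\FDP(R)]\le q$. A simultaneous FDP bound \citep{gw,gs} is a data-dependent function $\barFDP$ with
\begin{equation}\label{eq:simul}
\Prob\big(\FDP(S)\le\barFDP(S)\text{ for all }S\subseteq[p]\big)\ge1-\alpha .
\end{equation}
The second guarantee appears to be much stronger. It concerns the realized FDP, and it survives if the user changes the level, the method or the set after seeing the data. It is therefore natural to ask how many discoveries must be given up to obtain it. In general, FDR control only gives Markov's bound $\Prob(\FDP(R)\ge q/\alpha)\le\alpha$ \citep{lr}, which is empty for $q=0.1$ and $\alpha=0.05$.

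\subsection{Known connections between the two frameworks}

More is known for particular procedures. The FDP of step-up procedures concentrates under independence \citep{fz,neuvial}. \citet{su} bounds the error of the Benjamini--Hochberg procedure using only the dependence among the nulls, and \citet{gmks} relate that procedure to closed testing with Simes tests.

The closest work is by \citet{kr}. They observe that many FDR procedures estimate the number of false discoveries along a nested path of sets, and they use martingales to turn each of these estimates into a simultaneous bound. For the knockoff filter \citep{bc,cfjl} their bound inflates the estimate by $\log(1/\alpha)/\log(2-\alpha)$. \citet{lmg} improve this bound uniformly and embed it in closed testing. All of these results use the form of the procedure.

Each framework also has a closure principle. Admissible simultaneous bounds come from closed testing \citep{ghs}, and FDR procedures come from a closure of e-values \citep{xu}. These principles do not compare the two classes. The classes can differ in power, since an FDR procedure may gain by randomizing between a high and a low FDP \citep{nw}.

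\subsection{Outline and main results}

We compare the two classes in the model of \citet{lmg}, which is recalled in Section~\ref{sec:prelim}. The only things we assume about a procedure are that it is a function of the statistics and that it controls the FDR throughout the model. It need not be monotone, follow a path or use an FDP estimate.

In Section~\ref{sec:tails} we show that the FDR guarantee then forces the FDP to have light tails. Our main result, Theorem~\ref{thm:main}, states that for all $\varepsilon\in(0,1]$,
\[
\Prob\big(|R|\ge r,\ \FDP(R)\ge(1+\varepsilon)q\big)\le\exp\big(1-c\,\varepsilon^4(qr)^{c'\varepsilon}\big),
\]
with absolute constants $c,c'>0$. Theorem~\ref{thm:two} gives a Bernstein-type bound above $2q$, with small constants. Theorem~\ref{thm:general} covers p-values and other independent null statistics. We give lower bounds for all three results.

In Section~\ref{sec:closed} we turn any countable family of FDR procedures into one closed testing procedure that certifies all their outputs. For large discovery sets the certified level is $q(1+o(1))$. To first order, simultaneous inference therefore costs nothing relative to any FDR procedure in this model. We then determine what remains true when the non-null signs must be independent of the null signs. Section~\ref{sec:disc} discusses limitations. The proofs are in the supplementary material.

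\section{Preliminaries}\label{sec:prelim}

Throughout, $q,\alpha\in(0,1)$ and $r\ge1$. Logarithms are natural unless a base is shown.

\subsection{The coin-flip property and valid procedures}

Let $\bW=(W_1,\dots,W_p)$ be non-zero statistics with magnitudes $|\bW|$ and signs $D_i$.

\begin{definition}\label{def:coin}
The vector $\bW$ has the \textbf{coin-flip property} if, given $|\bW|$, the signs $(D_i)_{i\in\mN}$ are independent and uniform on $\{-1,1\}$. It has the \textbf{strong coin-flip property} if this holds given both $|\bW|$ and $(D_i)_{i\notin\mN}$.
\end{definition}

The first property is the one assumed by \citet{lmg}. It lets the non-null signs depend on the null signs in any way. Standard knockoff constructions have the strong property.

\begin{definition}\label{def:valid}
A \textbf{procedure} is a Borel map $\bW\mapsto R(\bW)\subseteq[p]$. It is \textbf{$q$-valid} if $\E[\FDP(R(\bW))]\le q$ for every $\mN$ and every distribution with the coin-flip property. It is \textbf{monotone} if changing a sign from $-1$ to $1$ never removes an element of $R$.
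\end{definition}

For example, consider any rule that selects $\{i:W_i\ge t\}$ for some data-dependent $t>0$ with $1+|\{i:W_i\le-t\}|\le q\,|\{i:W_i\ge t\}|$, and otherwise selects nothing. Such a rule is $1.93q$-valid \citep{ks}. Also, any rule that selects a set with $\barFDP(R)\le\gamma$ is $(\gamma+\alpha)$-valid, if \eqref{eq:simul} holds throughout the model. External randomization has to be excluded, because selecting everything with probability $q$ controls the FDR.

\subsection{Closed testing}

For $I\subseteq[p]$, let $\phi_I\in\{0,1\}$ be a level $\alpha$ test of the hypothesis $I\subseteq\mN$, with $\phi_\emptyset=0$. The closed testing bound of \citet{gs} can be written as
\begin{equation}\label{eq:ct}
\barFDP^{ct}(S)=\frac{\max\{|S\cap I|:\phi_I=0\}}{\max\{1,|S|\}} .
\end{equation}
It satisfies \eqref{eq:simul}, because it is at least $\FDP(S)$ for every $S$ when $\phi_{\mN}=0$.

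\section{FDP bounds via FDR control}\label{sec:tails}

All our bounds rest on one observation. A valid procedure must also control the FDR when some of the null variables are declared non-null, and the statistics of those variables can then be chosen to make a large FDP more likely.

\subsection{A bound for arbitrary independent null statistics}

We begin with a setting that is more general than Definition~\ref{def:valid}. Let $X_1,\dots,X_p$ be statistics in Polish spaces, each with a specified null distribution. Call a Borel map $R(X_1,\dots,X_p)$ $q$-valid if its FDR is at most $q$ whenever the null statistics are independent with these distributions. For instance, the Benjamini--Hochberg procedure at level $q$ is $q(1+\log(1/q))$-valid \citep{su}.

\begin{theorem}\label{thm:general}
Let $R$ be $q$-valid, let the null statistics be independent, and put $V=|R\cap\mN|$. For every integer $k\ge1$,
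\[
\E\left[\frac{V(V-1)\cdots(V-k+1)}{\max\{1,|R|\}^k}\right]\le(kq)^k .
\]
Hence $V\le k-1+k\alpha^{-1/k}q|R|$ with probability at least $1-\alpha$.
\end{theorem}

For $\alpha=e^{-k}$ this gives $V\le\log(1/\alpha)(1+eq|R|)$. This has the form of the bounds of \citet{kr}, with $q|R|$ in place of their procedure-specific estimates.

For p-values the slope $e\log(1/\alpha)$ cannot be lowered. To see this, select everything if all p-values are at most $1-1/(eqp)$, and nothing otherwise. With $up$ nulls the FDR is at most $ue^{-u/(eq)}\le q$. Under the global null, $V=|R|=p$ with probability tending to $e^{-1/(eq)}$ as $p\to\infty$. This exceeds $\alpha$ as soon as $qe\log(1/\alpha)>1$.

\subsection{Exponential tails above twice the nominal level}

For coin flips, $\log(1/\alpha)$ no longer multiplies the leading term.

\begin{theorem}\label{thm:two}
Let $R$ be $q$-valid, let $\bW$ have the coin-flip property, and put $F=\FDP(R)\Ind\{|R|\ge r\}$. For every $\tau\in(0,1/2)$,
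\begin{equation}\label{eq:mgf}
\E\big[(2-2\tau)^{rF}\big]\le(2-2\tau)^{rq/\tau}.
\end{equation}
Hence, for every $\ell>0$,
\[
\Prob\left(|R|\ge r,\ \FDP(R)\ge2q+\sqrt{\frac{8q\ell}{r}}+\frac{3\ell}{2r}\right)\le e^{-\ell}.
\]
\end{theorem}

For example, any $0.1$-valid procedure makes $3000$ or more discoveries with an FDP above $0.23$ with probability at most $0.05$. The proof is an induction over the variables, related to that of the Sauer--Shelah lemma \citep{sauer,shelah}.

\subsection{Tails above the nominal level, and optimality}

Our main result removes the factor $2$.

\begin{theorem}\label{thm:main}
Let $R$ be $q$-valid and let $\bW$ have the coin-flip property. For every $p$, every $r\ge1$ and every $\varepsilon\in(0,1]$,
\[
\Prob\big(|R|\ge r,\ \FDP(R)\ge(1+\varepsilon)q\big)\le\exp\big(1-10^{-6}\varepsilon^4(qr)^{\varepsilon/192}\big).
\]
\end{theorem}

The proof treats the variables that are declared non-null as a coalition in a collective coin flipping game \citep{bl}. By \citet{kkl}, a small fraction of $n$ players can make any event of probability at least $n^{-c}$ nearly certain. We need more than this in three respects. Our events are much rarer, the bound may not depend on the number of players, and the coalition must make up only a small part of the selected set, whose location is random.

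The next result shows that Theorems~\ref{thm:two} and~\ref{thm:main} have the right form. It adapts the random clause construction of \citet{bkk}.

\begin{proposition}\label{prop:lower}
There is an absolute constant $C$ with the following property. Let $q\le1/2$, let $r\ge r_0(q)$ be an integer, and let $\varepsilon\in[1/\log r,1]$. Then there are a monotone $q$-valid procedure and a distribution with the strong coin-flip property such that
\[
\Prob\big(|R|=r,\ \FDP(R)\ge(1+\varepsilon)q\big)\ge\exp\big(-C\varepsilon\,r^{\log_2(1+\varepsilon)}\big).
\]
\end{proposition}

For fixed $q\le1/2$ and $r\to\infty$, we obtain three conclusions.
\begin{itemize}
\item[(i)] For fixed $\varepsilon<1$, the worst-case tail is $\exp(-r^{\Theta(\varepsilon)})$.
\item[(ii)] This tail is not exponentially small in $r$, because $\log_2(1+\varepsilon)<1$. The factor $2$ in Theorem~\ref{thm:two} is therefore optimal.
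\item[(iii)] Let $\varepsilon=a\log\log r/\log r$. The worst-case probability tends to $1$ if $0<a<\log2$, and to $0$ if $a\ge768$. The worst-case excess of the FDP over $q$ thus has exact order $q\log\log r/\log r$.
\end{itemize}

\section{Simultaneous FDP bounds via FDR control and closed testing}\label{sec:closed}

\subsection{Certifying a family of FDR procedures}

Let $R_1,R_2,\dots$ be procedures, where $R_j$ is $q_j$-valid, and fix weights $w_j>0$ with $\sum_jw_j\le1$. The procedures may differ in their levels, their orderings of the variables or their use of side information. For an integer $s\ge1$, put
\[
\ell_j(s)=\log\frac{2s(s+1)}{\alpha w_j},\qquad
\varepsilon_j(s)=\frac{4800\log(1+\ell_j(s))}{\log(q_js)} .
\]
Let $B_j(0)=0$ and
\[
B_j(s)=\begin{cases}
(1+\varepsilon_j(s))\,q_js, & \text{if } q_js>1\text{ and }\varepsilon_j(s)\le1,\\
2q_js+\sqrt{8q_js\,\ell_j(s)}+\tfrac32\ell_j(s), & \text{otherwise.}
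\end{cases}
\]
Interpolation \citep{bnr,ghs} from the sets $R_j$ gives
\begin{equation}\label{eq:bound}
\barFDP(S)=\frac{\min\big\{|S|,\ \inf_j\big(|S\setminus R_j|+B_j(|R_j|)\big)\big\}}{\max\{1,|S|\}} .
\end{equation}
This formula uses only the outputs of the procedures.

\begin{theorem}\label{thm:simul}
Under the coin-flip property, \eqref{eq:bound} is a simultaneous FDP bound. Moreover, there are level $\alpha$ local tests $\phi_I$, depending only on $|\bW|$ and $(D_i)_{i\in I}$, such that $\barFDP^{ct}(S)\le\barFDP(S)$ for all $S$ and all $\bW$.
\end{theorem}

Suppose the user runs $M$ equally weighted procedures, picks one after seeing the results, and that this one has level $q$ and makes $s$ discoveries. For fixed $q$ and $\alpha$, the set is certified at level $q(1+o(1))$ if $\log M=s^{o(1)}$. It is certified at level $2q(1+o(1))$ or better if $\log M=o(s)$.

The FDR assumption is also necessary for such a certificate, which gives the equivalence of the two frameworks.

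\begin{corollary}\label{cor:equiv}
Let $R^{(n)}$ be procedures, on any numbers of variables, that return either no variables or at least $r_n\to\infty$ variables. With suprema over all $\mN$ and all distributions with the coin-flip property, the following are equivalent.
\begin{itemize}
\item[(a)] $\limsup_n\,\sup\E[\FDP(R^{(n)})]\le q$.
\item[(b)] For every $\varepsilon>0$, $\sup\Prob(\FDP(R^{(n)})>q+\varepsilon)\to0$.
\item[(c)] For every $\varepsilon>0$, there are closed testing procedures at levels $\alpha_n\to0$ such that $\barFDP^{ct}(R^{(n)}(\bW))\le q+\varepsilon$ for every $\bW$.
\end{itemize}
\end{corollary}

\subsection{Procedures that need the strong coin-flip property}\label{sec:strong}

Call a procedure \emph{$q$-valid under independence} if its FDR is at most $q$ for all distributions with the strong coin-flip property. The knockoff+ filter is an example \citep{bc}. This weaker requirement does not imply the conclusion of Theorem~\ref{thm:main}.

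\begin{proposition}\label{prop:window}
For every $q$ and all large $n$, there is a monotone procedure that selects only positive statistics, is $q$-valid under independence, and satisfies
\[
\Prob\big(|R|\ge n/2,\ \FDP(R)=1\big)=\Phi(q)-\tfrac12+o(1)
\]
for a distribution with the strong coin-flip property. Here $\Phi$ is the standard normal distribution function.
\end{proposition}

For monotone procedures, however, one additional run detects any such failure. Let $\bW^\delta$ be obtained from $\bW$ by making each positive sign negative, independently and with probability $\delta$.

\begin{theorem}\label{thm:strong}
For $\varepsilon\in(0,1)$ and $\delta\in(0,1/2]$, there are $c,C>0$, depending only on $\varepsilon$ and $\delta$, with the following property. Let $R$ be monotone and $q$-valid under independence, and let it select only positive statistics. Under the strong coin-flip property,
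\[
\Prob\left(|R(\bW)|\ge r,\ \FDP(R(\bW))>q+\varepsilon+\frac{|R(\bW)\setminus R(\bW^\delta)|}{|R(\bW)|}\right)\le Cr^{-c}.
\]
\end{theorem}

So, up to $\varepsilon$, the FDP exceeds $q$ by at most the fraction of discoveries that are lost when the data are slightly degraded. Interpolation extends this to all sets, as in \eqref{eq:bound}.

\section{Discussion}\label{sec:disc}

In the coin-flip model, the link between FDR control and simultaneous bounds does not depend on the form of the knockoff filter. It follows from the FDR guarantee itself. For large discovery sets, no valid FDR procedure has a first-order advantage over closed testing.

The results have limitations. The constants in Theorem~\ref{thm:main} are far too poor for numerical use, whereas Theorems~\ref{thm:general} and~\ref{thm:two} are informative at realistic sizes. Proposition~\ref{prop:lower} shows that slow convergence is unavoidable for a bound that covers all procedures, so bounds built for one path, such as those of \citet{lmg}, remain preferable where they apply. We have not determined the exact exponent of $r$ for $\varepsilon<1$, which our results place between $\varepsilon/192$ and $\log_2(1+\varepsilon)$. Finally, for procedures that are valid only under independence, we have shown only a polynomial tail, and only under monotonicity.

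\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}
\begin{description}
\item[A] A reduction and two facts about entropy
\item[B] Proofs for Section~\ref{sec:tails}
\item[C] Proofs for Section~\ref{sec:closed}
\end{description}

\section{A reduction and two facts about entropy}\label{app:facts}

We always condition on $|\bW|$ and regard $R$ as a function of the sign vector $z\in\{-1,1\}^p$. For $I\subseteq[p]$ and $x\in\{-1,1\}^I$, let
\begin{equation}\label{eq:g}
g_I(x)=\max_{z:\,z_I=x}\frac{|R(z)\cap I|}{\max\{1,|R(z)|\}}\,\Ind\{|R(z)|\ge r\}.
\end{equation}
Keep the magnitudes constant, draw $x$ uniformly, and complete it to a maximizer $z$. This distribution has the coin-flip property with null set $I$. Hence, for a $q$-valid procedure and uniform $x$,
\begin{equation}\label{eq:valid}
\E[g_I]\le q\quad\text{for all }I\subseteq[p].
\end{equation}
(The functions $g_I/q$ are local e-values in the sense of \citet{xu}.) Moreover, $\FDP(R)\Ind\{|R|\ge r\}\le g_{\mN}(D_{\mN})$, and $D_{\mN}$ is uniform. It therefore suffices to prove Theorems~\ref{thm:two} and~\ref{thm:main} for $g_{\mN}$.

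Write $\Ent(f)=\E[f\log f]-\E[f]\log\E[f]$. Jensen's inequality, applied to $\log(1/|f|)$ under the density $f^2/\|f\|_2^2$, gives the first fact:
\begin{equation}\label{eq:ent}
\Ent(f^2)\ge\|f\|_2^2\log\big(\|f\|_2^2/\|f\|_1^2\big).
\end{equation}
The second fact is the inequality of \citet{fs}. We include their argument because we need it on a three-point space.

\begin{lemma}\label{lem:fs}
Consider a product of finite probability spaces whose atoms all have mass at least $\pi>0$, and let $\E_i$ integrate out coordinate $i$. There is $\rho=\rho(\pi)$ such that every non-constant $f$ satisfies
\[
\Var(f)\log\frac{\Var(f)}{\sum_i\|f-\E_if\|_1^2}\le\rho\sum_i\|f-\E_if\|_2^2 .
\]
\end{lemma}

\begin{proof}
Such a space satisfies the logarithmic Sobolev inequality $\Ent(h^2)\le\rho\sum_j\|h-\E_jh\|_2^2$ with $\rho$ depending only on $\pi$ \citep{dsc}. Apply it to the martingale differences $d_i$ of $f$. The projections $f\mapsto d_i$ are mutually orthogonal and commute with each $\E_j$, so $\sum_i\Ent(d_i^2)\le\rho\sum_j\|f-\E_jf\|_2^2$. Now use \eqref{eq:ent}, the log-sum inequality, $\sum_i\|d_i\|_2^2=\Var(f)$ and $\|d_i\|_1\le\|f-\E_if\|_1$.
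\end{proof}

\section{Proofs for Section~\ref{sec:tails}}

\subsection{Proof of Theorem~\ref{thm:general}}

Define $g_I$ as in \eqref{eq:g} with $r=1$, now maximizing over the values of the statistics outside $I$. It takes finitely many values. By the Jankov--von Neumann selection theorem, both $g_I$ and a maximizer are universally measurable. So \eqref{eq:valid} holds under the product of the null distributions.

For any partition $I_1,\dots,I_k$ of $\mN$, independence gives
\[
\E\prod_{j=1}^k\frac{|R\cap I_j|}{\max\{1,|R|\}}\le\E\prod_{j=1}^kg_{I_j}(X_{I_j})\le q^k .
\]
Now assign each null variable to one of the $k$ parts, uniformly and independently. The product $\prod_j|R\cap I_j|$ counts the $k$-tuples of distinct false discoveries whose $j$-th entry lies in $I_j$. Its average over the assignment is $V(V-1)\cdots(V-k+1)k^{-k}$, which proves the moment bound. The last claim follows from Markov's inequality, since $V(V-1)\cdots(V-k+1)\ge(V-k+1)^k$ when $V\ge k-1$.\qed

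\subsection{Proof of Theorem~\ref{thm:two}}

Let $A=\tau^{-1}\log(2-2\tau)$. We use the following two-point inequality.

\begin{lemma}\label{lem:two}
For $b_1,b_2\in\mathbb{R}$ and $u_1,u_2\in[0,A]$,
\[
(1-\tau)e^{\max\{b_1,b_2\}}+\tau e^{(b_1+u_1+b_2+u_2)/2}\ge\tfrac12e^{b_1+\tau u_1}+\tfrac12e^{b_2+\tau u_2}.
\]
\end{lemma}

\begin{proof}
We may assume $b_1=0\ge b_2$. The difference of the two sides is concave in $y=e^{b_2/2}\in[0,1]$. At $y=0$ it equals $1-\tau-e^{\tau u_1}/2\ge0$. At $y=1$, use $e^{\tau u}\le1+2\tau(e^{u/2}-1)$, which holds because $2\tau\le1$. The right side is then at most
\[
1+\tau(e^{u_1/2}-1)+\tau(e^{u_2/2}-1)\le1+\tau(e^{(u_1+u_2)/2}-1).\qedhere
\]
\end{proof}

Label the null variables $1,\dots,n$, and let $a_i(z)=Ar/|R(z)|$ if $i\in R(z)$ and $|R(z)|\ge r$, and $a_i(z)=0$ otherwise. Thus $0\le a_i\le A$. For $0\le j\le n$, $I\subseteq[j]$ and $y=(y_{j+1},\dots,y_n)$, define
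\[
H_j(I,y)=\E_x\max_z\Big\{\sum_{i\in I}a_i(z)+\tau\sum_{i=j+1}^na_i(z)\Big\}.
\]
Here $x$ is uniform on $\{-1,1\}^I$, and the maximum is over $z$ with $z_I=x$ and $(z_{j+1},\dots,z_n)=y$. Let $\Psi_j=\E\exp H_j(I,y)$, where $y$ is uniform and $I$ contains each element of $[j]$ independently with probability $\tau$. Then $\Psi_0=\E\exp(\tau Ar\,g_{\mN})$, and $\Psi_n\le\exp(Arq)$ by \eqref{eq:valid}. So \eqref{eq:mgf} follows if $\Psi_{j-1}\le\Psi_j$ for all $j$.

Fix $I\subseteq[j-1]$ and $y=(y_{j+1},\dots,y_n)$. For $\sigma=\pm1$, let $h_\sigma(t)$ be the expression defining $H_{j-1}(I,(\sigma,y))$, with the coefficient $\tau$ of $a_j$ replaced by $t\in[0,1]$. This function is convex, non-decreasing and $A$-Lipschitz. Put $b_\sigma=h_\sigma(0)$ and $u_\sigma=h_\sigma(1)-h_\sigma(0)\in[0,A]$. Then
\begin{align*}
H_{j-1}(I,(\sigma,y))&=h_\sigma(\tau)\le b_\sigma+\tau u_\sigma,\\
H_j(I,y)&\ge\max_\sigma b_\sigma,\\
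H_j(I\cup\{j\},y)&=\tfrac12\sum_\sigma(b_\sigma+u_\sigma).
\end{align*}
Apply Lemma~\ref{lem:two} and average over $I$ and $y$ to get $\Psi_{j-1}\le\Psi_j$.

By \eqref{eq:mgf} and Markov's inequality, $F\ge q/\tau+\ell/(r\log(2-2\tau))$ with probability at most $e^{-\ell}$. Take $\tau=1/(2+2\eta)$ with $\eta=\sqrt{\ell/(2qr)}$. Since
\[
\log(2-2\tau)=\log\frac{1+2\eta}{1+\eta}\ge\frac{\eta}{1+3\eta/2},
\]
the threshold is at most $2q+2q\eta+\ell/(r\eta)+3\ell/(2r)$. This is the stated bound.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mu$ be the uniform measure on a cube $\{-1,1\}^I$. For a probability measure $\nu$ on this cube, let $b_i=\E_\nu[x_i\mid x_{-i}]$, and define
\[
\mI(\nu)=\sum_i\E_\nu[b_i^2]=\sum_{\{x,x'\}}\frac{(\nu(x)-\nu(x'))^2}{\nu(x)+\nu(x')},\qquad
\mE_\nu(f)=\sum_i\E_\nu\Var_\nu(f\mid x_{-i}).
\]
The sum over $\{x,x'\}$ runs over the edges of the cube, with $0/0=0$. A sign with mean $b$ has divergence at most $b^2$ from a fair sign. The chain rule and Jensen's inequality therefore give
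\begin{equation}\label{eq:kl}
\KL(\nu\|\mu)\le\mI(\nu).
\end{equation}

We need two lemmas. The first, a form of the ground state transformation, finds a measure with a logarithmic Sobolev inequality inside an arbitrary set.

\begin{lemma}\label{lem:ground}
Let $\nu_0$ be a probability measure supported in $B\subseteq\{-1,1\}^I$. There is a probability measure $\nu$ supported in $B$ with $\mI(\nu)\le2\mI(\nu_0)$ and
\begin{equation}\label{eq:lsi}
\Ent_\nu(f^2)\le8\,\mE_\nu(f)\quad\text{for all }f.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ minimize the continuous function $\Lambda=\mI-\frac12\KL(\cdot\|\mu)$ over the probability measures supported in $B$, and let $\lambda=\Lambda(\nu)$. By \eqref{eq:kl}, $\mI(\nu)\le2\lambda\le2\mI(\nu_0)$.

Extend $\Lambda$ to non-negative measures so that it is homogeneous of degree one. Then $\Lambda(h\nu)\ge\lambda\E_\nu[h]$ for every function $h>0$, with equality at $h=1$. The first-order condition at $h=1$ gives
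\[
\Lambda(h\nu)\ge\lambda\E_\nu[h]=\frac{d}{dt}\Big|_{t=0}\Lambda((1+th)\nu).
\]
We compute the difference between the value at $h\nu$ and this derivative for each of the two parts of $\Lambda$. For $\KL(\cdot\|\mu)$ it equals $\Ent_\nu(h)$. For $\mI$, consider an edge with $\nu$-masses $a,b$ and $h$-values $u,v$. It contributes zero if $ab=0$. Otherwise, since $(a-b)^2/(a+b)=a+b-4ab/(a+b)$, it contributes
\[
\frac{4ab(bu+av)}{(a+b)^2}-\frac{4abuv}{au+bv}
=\frac{4a^2b^2(u-v)^2}{(a+b)^2(au+bv)}
\le\frac{4ab}{a+b}(\sqrt u-\sqrt v)^2 .
\]
The inequality follows from $(\sqrt u+\sqrt v)^2\le(au+bv)(1/a+1/b)$. Summing over the edges gives $\frac12\Ent_\nu(h)\le4\mE_\nu(\sqrt h)$. Let $h\downarrow f^2$ and use $\mE_\nu(|f|)\le\mE_\nu(f)$.
\end{proof}

The second lemma says that, under such a measure, rare events are hard to predict from a random subset of the coordinates. This use of a logarithmic Sobolev inequality is in the spirit of \citet{fs} and \citet{kkkms}.

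\begin{lemma}\label{lem:rare}
Let $\nu$ satisfy \eqref{eq:lsi}, and let $Y$ be a function with $\nu(Y\ne0)\le\zeta<1$. Let $U$ contain each element of a fixed subset of $I$ independently with probability $s\le1-\delta$, and put $Y_U=\E_\nu[Y\mid x_U]$. Then
\[
\E_U\|Y_U\|_2^2\le\zeta^{\delta/8}\|Y\|_2^2 ,
\]
where the norms are taken under $\nu$.
\end{lemma}

\begin{proof}
Call the left side $y(s)$, for $s\in[0,1]$. We may assume that $y(s)>0$ on $(0,1]$, since otherwise $y$ vanishes identically. Put $K=\zeta\|Y\|_2^2$. By the Cauchy--Schwarz inequality, $\|Y_U\|_1^2\le\|Y\|_1^2\le K$. Differentiating in $s$ gives
\[
s\,y'(s)=\E_U\sum_{j\in U}\big(\|Y_U\|_2^2-\|Y_{U\setminus\{j\}}\|_2^2\big)=\E_U\sum_{j\in U}\|Y_U-Y_{U\setminus\{j\}}\|_2^2\ge\E_U\,\mE_\nu(Y_U).
\]
The inequality holds because $Y_{U\setminus\{j\}}$ is a function of $x_{-j}$, as is $Y_U$ when $j\notin U$. By \eqref{eq:lsi}, \eqref{eq:ent} and the convexity of $y\log y$,
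\[
s\,y'(s)\ge\tfrac18\,y(s)\log(y(s)/K).
\]
Hence $s^{-1/8}\log(y(s)/K)$ is non-decreasing. At $s=1$ it is at most $\log(1/\zeta)$. Therefore $y(s)\le\zeta^{1-s^{1/8}}\|Y\|_2^2$, and $1-s^{1/8}\ge\delta/8$.
\end{proof}

We now prove the theorem. Let $\gamma=(1+\varepsilon)q$ and write $\mu(g_{\mN}\ge\gamma)=e^{-t}$, where we may assume $t<\infty$. Put $m=qr$, $\delta=\varepsilon/12$ and $k=(t+1)/\delta$. Suppose that the theorem fails. As $32\cdot12^4<10^6$, we then have $t+1\le\delta^4m^{\delta/16}/32$, that is,
\begin{equation}\label{eq:contra}
32k\,\delta^{-2}m^{-\delta/16}\le\delta .
\end{equation}
In particular $m>1$. We construct a distribution with FDR above $q$ in three steps.

\medskip\noindent\textbf{Step 1: Find a regular measure under which the FDP is large.}

Choose $I\subseteq[p]$ to maximize $\E[g_I^k]$. Write $g=g_I$ and $G=\E[g^k]\ge\gamma^ke^{-t}$. Let $z(x)$ be a maximizer in \eqref{eq:g}, let $S(x)=R(z(x))\cap I$, and put $v_i(x)=\Ind\{i\in S(x)\}/\max\{1,|S(x)|\}$.

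For $i\in I$ and both values of $x_i$, we have $g_{I\setminus\{i\}}(x_{-i})\ge g(x)(1-v_i(x))$. Since $(1-v)^k\ge1-kv$, the choice of $I$ gives
\[
G\ge\E\max_{x_i}\big(g^k-kg^kv_i\big)\ge G+\tfrac12\E\big|g^k(x)-g^k(x^i)\big|-2k\,\E[g^kv_i],
\]
where $x^i$ is $x$ with sign $i$ flipped. Summing over $i$ yields $\sum_i\E|g^k(x)-g^k(x^i)|\le4kG$.

Let $\nu_0$ be proportional to $(g^k-G/2)_+$, a function with mean at least $G/2$. Then
\[
\mI(\nu_0)\le\sum_{\{x,x'\}}|\nu_0(x)-\nu_0(x')|\le\frac{\frac12\cdot4kG}{G/2}=4k .
\]
On the support of $\nu_0$ we have $g\ge(G/2)^{1/k}\ge\gamma e^{-\delta}$. Lemma~\ref{lem:ground} now gives a measure $\nu$ that satisfies \eqref{eq:lsi} and $\mI(\nu)\le8k$, and on whose support
\begin{equation}\label{eq:support}
g(x)\ge(1-\delta)\gamma\ge q,\qquad |S(x)|\ge r\,g(x)\ge m .
\end{equation}

\medskip\noindent\textbf{Step 2: Show that most signs are nearly fair when revealed in random order.}

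Let $Y_i=b_i\Ind\{|b_i|>\delta/2\}$ and $J=\{i\in I:\nu(Y_i\ne0)>m^{-1/2}\}$. By Markov's inequality and \eqref{eq:contra},
\[
|J|\le4\delta^{-2}m^{1/2}\,\mI(\nu)\le\delta m .
\]
Give the variables in $I\setminus J$ independent uniform times $T_i\in[0,1]$, and let $O$ be the set of those with $T_i\le1-\delta$. For $i\in O$, let $\beta_i$ be the conditional mean of $x_i$ under $\nu$, given the signs with earlier times. Call $(x,T)$ \emph{good} if $|\beta_i|\le\delta$ for all $i\in O$.

Let $x\sim\nu$ be independent of $T$. Note that $\beta_i$ is also the conditional mean of $b_i$. So $|\beta_i|>\delta$ requires the conditional mean of $Y_i$ to exceed $\delta/2$ in absolute value. Given $T_i=s$, the earlier variables form a random subset of $I\setminus(J\cup\{i\})$ with density $s$. Lemma~\ref{lem:rare} with $\zeta=m^{-1/2}$ and \eqref{eq:contra} thus give
\[
\Prob\big((x,T)\text{ is not good}\big)\le4\delta^{-2}m^{-\delta/16}\,\mI(\nu)\le\delta .
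\]
By \eqref{eq:support}, $J$ contains at most a fraction $\delta$ of $S(x)$. Each other element of $S(x)$ lies outside $O$ with probability $\delta$. Hence
\begin{equation}\label{eq:good}
\E\left[\Ind\{(x,T)\text{ good}\}\,\frac{|S(x)\cap O|}{|S(x)|}\right]\ge1-3\delta .
\end{equation}

\medskip\noindent\textbf{Step 3: Imitate $\nu$ with fair null signs.}

We let a few random variables supply the small biases, as in the tampering attacks of \citet{acmps}. Draw $T$, and mark each element of $O$ independently with probability $\delta$. The new null set $\mN'$ consists of the unmarked elements of $O$. Generate the signs in $O$ in the order of their times, as follows.
\begin{itemize}
\item If $|\beta_i|\le\delta$, draw $x_i$ with mean $0$ if $i$ is unmarked, and with mean $\beta_i/\delta$ if $i$ is marked.
\item If $|\beta_i|>\delta$, declare failure and use fair coins for this and all remaining signs.
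\end{itemize}
If there is no failure, draw $x_{I\setminus O}$ from $\nu$ given $x_O$, and let the sign vector be $z(x)$. Given $T$ and the marks, the signs in $\mN'$ are independent and fair. The FDR of this experiment is therefore at most $q$.

Before failure, each $x_i$ has conditional mean $\beta_i$ once its mark is averaged out. So, given $T$, the experiment succeeds with output $x$ with probability $\nu(x)\Ind\{(x,T)\text{ good}\}$. Given $T$ and such an output, a variable $i\in O$ is marked with probability $(\delta+x_i\beta_i)/(1+x_i\beta_i)\le2\delta$. The FDP equals $g(x)|S(x)\cap\mN'|/|S(x)|$. By \eqref{eq:support} and \eqref{eq:good}, the FDR is at least
\[
(1-\delta)(1-2\delta)(1-3\delta)\gamma>(1-6\delta)\gamma=(1-\varepsilon/2)(1+\varepsilon)q\ge q .
\]
This is a contradiction.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}

Take $p=r$, and put
\[
n=\lceil(1+\varepsilon)qr\rceil,\quad\theta=qr/n,\quad d=1-\theta,\quad k=\lceil\log_2(n/d)\rceil,\quad M=\lceil60n\theta^{-k}\rceil .
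\]
Then $n\le r$. For large $r$ we have $\theta\ge0.4$, $\varepsilon/2\le d\le2\varepsilon$ and $k=O(\log n)$. Given $k$-subsets $K_1,\dots,K_M$ of $[n]$, let $R=[r]$ if every $K_l$ contains a positive sign and all signs outside $[n]$ are positive. Let $R=\emptyset$ otherwise. This procedure is monotone.

\medskip\noindent\textbf{Step 1: Choose the sets.}

For $I\subseteq[n]$, let $\pi_l(I)$ be the probability, for uniform signs on $I$, that none of $K_1,\dots,K_l$ is an all-negative subset of $I$. We show that the sets can be chosen so that $\pi_M(I)\le\theta$ whenever $|I|>\theta n$.

Draw the sets independently and uniformly, and fix such an $I$. By Chebyshev's inequality, at least $\theta n/2-\sqrt n$ signs in $I$ are negative with probability at least $3/4$. Put $Z_l=2^k(\pi_{l-1}(I)-\pi_l(I))\in[0,1]$. As long as $\pi_{l-1}(I)>\theta$, we have, for large $r$,
\[
\E[Z_l\mid K_1,\dots,K_{l-1}]\ge2^k\cdot0.15\Big(\frac{\theta n/2-\sqrt n-k}{n}\Big)^k\ge\frac{\theta^k}{10}.
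\]
Since $e^{-z}\le1-z/2$ on $[0,1]$, it follows that
\[
\E\big[\Ind\{\pi_M(I)>\theta\}\,e^{-\sum_lZ_l}\big]\le e^{-M\theta^k/20}\le e^{-3n}.
\]
On the event $\pi_M(I)>\theta$ we have $\sum_lZ_l<2^kd\le2n$. This event therefore has probability at most $e^{-n}$. A union bound over the $2^n$ sets $I$ proves the claim.

\medskip\noindent\textbf{Step 2: Check validity.}

Let the null set consist of $I\subseteq[n]$ and $j$ other variables. The FDR is at most $2^{-j}\pi_M(I)(|I|+j)/r$. If $I=\emptyset$, this is at most $1/(2r)\le q$. Otherwise it is at most $\pi_M(I)|I|/r\le\theta n/r=q$.

\medskip\noindent\textbf{Step 3: Bound the tail.}

Let $\mN=[n]$ and let all other signs be positive. If $R=[r]$, then $\FDP(R)=n/r\ge(1+\varepsilon)q$. Increasing events are positively correlated (Harris' inequality), so
\[
\Prob(R=[r])\ge(1-2^{-k})^M\ge\exp(-2M2^{-k})\ge\exp(-122\,d\,\theta^{-k}).
\]
Finally, $\theta^{-k}\le\theta^{-1}(n/d)^{\log_2(1/\theta)}$. Here $d^{-\log_2(1/\theta)}\le d^{-4d}$ is bounded. Also $1/\theta\le1+\varepsilon+1/(qr)$, so $n^{\log_2(1/\theta)}\le2r^{\log_2(1+\varepsilon)}$ for large $r$.\qed

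\section{Proofs for Section~\ref{sec:closed}}

\subsection{Proof of Theorem~\ref{thm:simul}}

Fix $j$ and $s\ge1$, and write $\ell=\ell_j(s)>1$ and $\varepsilon=\varepsilon_j(s)$. In the first case of the definition of $B_j$, we have $\varepsilon\ge1/\log(q_js)\ge1/\ell$ and $(q_js)^{\varepsilon/192}=(1+\ell)^{25}$. Hence
\[
10^{-6}\varepsilon^4(q_js)^{\varepsilon/192}\ge10^{-6}(1+\ell)^{21}\ge1+\ell .
\]
Apply Theorem~\ref{thm:main} in this case and Theorem~\ref{thm:two} in the other, with $r=s$. The event that $|R_j|=s$ and $|R_j\cap\mN|>B_j(s)$ then has probability at most $e^{-\ell}$. Summing over $s$ gives
\begin{equation}\label{eq:env}
\Prob\big(|R_j\cap\mN|>B_j(|R_j|)\big)\le\alpha w_j
\end{equation}
for every distribution with the coin-flip property.

Let $\phi_I=1$ if there are an index $j$ and a sign vector $z$ with $z_I=D_I$ and $|R_j(z)\cap I|>B_j(|R_j(z)|)$. For each $j$, apply \eqref{eq:env} to the distribution with null set $I$ that completes $D_I$ to such a $z$ whenever possible. A union bound over $j$ shows that $\phi_I$ has level $\alpha$. If $\phi_I=0$, then $|S\cap I|\le|S\setminus R_j|+B_j(|R_j|)$ for all $S$ and $j$. By \eqref{eq:ct}, $\barFDP^{ct}\le\barFDP$, which proves both claims.\qed

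\subsection{Proof of Corollary~\ref{cor:equiv}}

Assume (a), and let $\varepsilon>0$ be small. For large $n$ the procedure $R^{(n)}$ is $(q+\varepsilon/2)$-valid, so Theorem~\ref{thm:main} with $r=r_n$ gives (b).

Assume (b). Let $\phi_I=1$ if some $z$ with $z_I=D_I$ has $|R^{(n)}(z)\cap I|>(q+\varepsilon)|R^{(n)}(z)|$. As in the previous proof, the level of this test is at most the supremum in (b), and \eqref{eq:ct} gives (c).

Finally, (c) bounds the FDR by $q+\varepsilon+\alpha_n$, which gives (a).\qed

\subsection{Proof of Proposition~\ref{prop:window}}

Take $p=n+n^2$, and let $Z$ be the number of positive signs in $[n]$. Select nothing unless $Z\ge n/2$ and all signs outside $[n]$ are positive. If both conditions hold, select the positive statistics in $[n]$ when $Z\le(n+q\sqrt n)/2$, and select all positive statistics otherwise. This procedure is monotone.

Condition on the non-null signs. Let there be $n_0$ nulls in $[n]$ and $j$ nulls outside. The first type of selection has FDP at most $\min\{1,2n_0/n\}\le\sqrt{2n_0/n}$. For $n_0\ge1$ it has probability at most $(q\sqrt n/2+1)/\sqrt{n_0}$. The second type contributes at most $2^{-j}(n+j)/n^2\le1/n$ to the FDR. So the FDR is at most $q/\sqrt2+o(1)$, uniformly over all distributions with the strong coin-flip property.

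Now let $\mN=[n]$ and let the other signs be positive. The first type of selection then has FDP one, and its probability tends to $\Phi(q)-1/2$ by the central limit theorem.\qed

\subsection{Proof of Theorem~\ref{thm:strong}}

Condition on the non-null signs, and regard $R$ as a function of the null signs. For $i\in\mN$, let $y_i=+$ if $W_i^\delta>0$, let $y_i=-$ if $W_i<0$, and let $y_i=*$ otherwise. Let $y^+$ and $y^-$ be obtained by replacing every $*$ with $+$ and with $-$, respectively. For $m\ge1$, consider the event
\[
A_m=\big\{|R(y^-)\cap\mN|\ge(q+\varepsilon/2)m,\ |R(y^+)|\le m\big\}.
\]
By monotonicity, $A_m$ is preserved when a $*$ is replaced by either sign. Put $\rho=\rho(\delta/4)$ as in Lemma~\ref{lem:fs}, $\eta=m^{-1/2}$ and $\kappa=\varepsilon\log m/(25\rho)$. We claim that
\begin{equation}\label{eq:Am}
\Prob(A_m)\le e^{-\kappa\delta/8}\quad\text{for }m\ge m_0(\varepsilon,\delta).
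\end{equation}
Suppose that this inequality fails for some large $m$.

\medskip\noindent\textbf{Step 1: Make $A_m$ likely.}

Fix the coordinates in a set $J\subseteq\mN$ to signs $z_J$. Give the other coordinates the values $+,*,-$ independently, with probabilities
\[
\tfrac{1-\delta}{2}+s,\qquad\tfrac\delta2-2s,\qquad\tfrac12+s,\qquad\text{where }s\in[0,\delta/8].
\]
These are all at least $\delta/4$, and $J=\emptyset$, $s=0$ gives the true distribution of $y$. Let $P$ be the resulting probability of $A_m$. Choose $(J,z_J,s)$ to maximize $\log P-\kappa s-\eta|J|$. The maximum exceeds $-\kappa\delta/8$. Hence $s<\delta/8$, and $|J|\le\kappa/\eta\le\varepsilon m/8$ for large $m$.

For $i\notin J$, let $P_i^+,P_i^*,P_i^-$ be the conditional probabilities of $A_m$ given $y_i$, and put $\iota_i=P_i^++P_i^--2P_i^*\ge0$. Maximality in $s$ gives $\sum_i\iota_i=\partial P/\partial s\le\kappa P$. Maximality in $J$ gives $P_i^\pm\le e^\eta P$. Since $P$ is the average of the three conditional probabilities, $e^\eta P-P_i^*\le4(e^\eta-1)P/\delta$. Thus $\iota_i\le16\eta P/\delta$.

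The indicator $f$ of $A_m$ is non-constant in coordinate $i$ with probability at most $\iota_i$. So both $\|f-\E_if\|_1$ and $\|f-\E_if\|_2^2$ are at most $\iota_i$. If $P<1$, Lemma~\ref{lem:fs} gives
\[
(1-P)\log\frac{(1-P)\delta}{16\eta\kappa}\le\rho\kappa=\frac{\varepsilon\log m}{25}.
\]
If $1-P\ge\varepsilon/8$, the left side is at least $\varepsilon\log m/24$ for large $m$. Therefore $P>1-\varepsilon/8$.

\medskip\noindent\textbf{Step 2: Contradict validity.}

Under the chosen distribution, the signs $y_i^-$ outside $J$ are independent, and each is positive with probability $\pi=(1-\delta)/2+s\le1/2$. We can generate them by declaring each variable in $\mN\setminus J$ null with probability $2\pi$, and non-null with a negative sign otherwise. Declare the variables in $J$ non-null. This is a mixture of distributions with the strong coin-flip property.

Only positive statistics are selected, so every selected variable in $\mN\setminus J$ is null in this experiment. On $A_m$ we have $|R(y^-)|\le m$, and the FDP is at least $q+\varepsilon/2-|J|/m$. The FDR is thus at least $(1-\varepsilon/8)(q+3\varepsilon/8)>q$. This proves \eqref{eq:Am}.

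\medskip\noindent\textbf{Step 3: Sum over the sizes.}

Suppose the event in the theorem occurs. Then $|R(\bW^\delta)\cap\mN|>(q+\varepsilon)|R(\bW)|$. By monotonicity $R(\bW^\delta)\subseteq R(y^-)$, and $R(\bW)=R(y^+)$. Choose $m=r(1+\varepsilon/4)^j$, with $j\ge0$ an integer, such that $|R(\bW)|\le m\le(1+\varepsilon/4)|R(\bW)|$. Since $(q+\varepsilon)/(1+\varepsilon/4)\ge q+\varepsilon/2$, the event $A_m$ occurs.

By \eqref{eq:Am}, $\Prob(A_m)\le m^{-c}$ with $c=\varepsilon\delta/(200\rho)$. Summing over $j$ proves the theorem for $r\ge m_0$. Enlarging $C$ covers smaller $r$.\qed

\end{document}
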